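\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[The $C^*$-algebra of $e^z$ by direct methods]{The $C^*$-algebra of the exponential function by direct methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Thomsen proved that $e^z$, and a class of entire functions like it, has as its $C^*$-algebra the stable UCT Kirchberg algebra with $K_0 \simeq K_1 \simeq \Z$. We give a short proof which uses no Cuntz-Pimsner algebras, no repelling periodic points and no general criteria for simplicity or pure infiniteness of groupoid algebras. It also recovers his identification of the algebra of $\overline{e^z}$ with $\mathcal O_3 \otimes \K$.
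\end{abstract}

\section{Introduction}

A local homeomorphism has a $C^*$-algebra, by a construction due to Renault, Deaconu and Anantharaman-Delaroche, \cite{Re}, \cite{De}, \cite{An}. In \cite{Th} Thomsen determined this algebra for a class of entire functions which contains $e^z$. His proof has two parts. For the $K$-theory he realises the algebra as a Cuntz-Pimsner algebra, applies Katsura's results, \cite{Ka}, and identifies a $KK$-class by the Schoenflies theorem and an isotopy theorem for the plane. For simplicity and pure infiniteness he uses Montel's theorem and the density of repelling periodic points to show that the groupoid is minimal, essentially free and locally contracting, and then appeals to two general criteria.

This note gives a simpler proof of the same result, Theorem \ref{main} below. The $K$-theory, nuclearity and the UCT are read off from an ordinary crossed product by $\Z$ of an algebra with the $K$-theory of $C_0(\C)$. Simplicity and pure infiniteness come together from one estimate, for which a single application of Montel's theorem is enough. As in \cite{Th}, we finish with Zhang's dichotomy and the Kirchberg-Phillips theorem. The techniques are adapted from earlier work, which is credited at the start of the sections that use it.

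\section{The groupoid of a local homeomorphism and its algebra}

Let $\varphi : \C \to \C$ be a local homeomorphism, not necessarily surjective. For integers $p,q \geq 0$ put
$$
\Gamma^{p,q} = \left\{ (x,p-q,y) : \ x,y \in \C, \ \varphi^p(x) = \varphi^q(y) \right\},
$$
with the topology it inherits from $\C \times \C$. These sets form an open cover of the second countable, locally compact Hausdorff \'etale groupoid $\Gamma = \Gamma_{\varphi}$. Its product is $(x,k,y)(y,l,z) = (x,k+l,z)$, its range and source maps are $r(x,k,y) = x$ and $s(x,k,y) = y$, and its unit space is the open and closed set $\Gamma^{0,0} = \C$. Directly from the definition,
\begin{equation}\label{rules}
\Gamma^{p,q}\,\Gamma^{q,t} \subseteq \Gamma^{p,t}, \qquad \left(\Gamma^{p,q}\right)^{-1} = \Gamma^{q,p}, \qquad \Gamma^{p,q} \subseteq \Gamma^{p+1,q+1}.
\end{equation}
The elements with middle entry $k$ form an open and closed set $\Gamma(k)$, which is the increasing union of the sets $\Gamma^{q+k,q}$.

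We write $A = C^*_r(\Gamma_{\varphi})$ for the completion in the reduced norm of $C_c(\Gamma)$, with the operations
$$
(ab)(\gamma) = \sum_{\gamma_1\gamma_2 = \gamma} a(\gamma_1)b(\gamma_2), \qquad a^*(\gamma) = \overline{a(\gamma^{-1})}.
$$
Only the first properties of this construction are needed, cf. \cite{Re}. The algebra $A$ is separable and contains $C_0(\C)$, and the functions $g \in C_c(\C)$ with $0 \leq g \leq 1$ contain an approximate unit for $A$. Restriction to the unit space extends to a faithful conditional expectation $P : A \to C_0(\C)$. The circle acts on $A$ by $\beta_{\lambda}(a) = \lambda^k a$ for $a \in C_c(\Gamma(k))$. Finally, the formula for the product shows that if $w \in C_c(\Gamma)$ and $r$ is injective on $\supp w$, then $w^*w \in C_c(\C)$ and
\begin{equation}\label{square}
(w^*w)(y) = \sum_{s(\gamma) = y} |w(\gamma)|^2 .
\end{equation}

\section{The classical Pimsner-Voiculescu exact sequence}

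In this section $\varphi$ is any local homeomorphism of $\C$. Since $\C$ is connected, $\varphi$ either preserves orientation everywhere or reverses it everywhere. We put $\sigma = 1$ in the first case and $\sigma = -1$ in the second.

The idea of writing the stabilisation as a crossed product of an inductive limit goes back to Cuntz, \cite{C1}. The algebra $B$ below is the algebra of the usual skew product groupoid, which is used to compute $K$-theory over totally disconnected spaces in \cite{FKPS}. What makes it convenient here is that each of its building blocks has all of $C_0(\C)$ as a full corner, whether or not $\varphi$ is surjective. The idea of finding the sign on a disc where $\varphi$ is injective is from \cite{Th}.

Besides the continuity and homotopy invariance of $K$-theory we use four standard facts.
\begin{enumerate}
\item[(A)] If $D$ is a separable $C^*$-algebra and $e$ is a projection in its multiplier algebra such that $eDe$ generates $D$ as a closed ideal, then $eDe$ and $D$ are stably isomorphic, and the inclusion is an isomorphism on $K$-theory, \cite{Br}, \cite{Pa}.
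\item[(B)] $K_0(C_0(\C)) \simeq \Z$ and $K_1(C_0(\C)) = 0$. A map of degree $d$ from the sphere $\C \cup \{\infty\}$ to itself which fixes $\infty$ acts on $K_0(C_0(\C))$ as multiplication by $d$.
\item[(C)] If $\alpha$ is an automorphism of $D$ and $K_1(D) = 0$, then the Pimsner-Voiculescu sequence, \cite{PV}, identifies $K_0(D \rtimes_{\alpha} \Z)$ with the cokernel and $K_1(D \rtimes_{\alpha} \Z)$ with the kernel of $\id - \alpha_*$ on $K_0(D)$.
\item[(D)] The algebras in the bootstrap class are separable and nuclear and satisfy the universal coefficient theorem (UCT). The class contains $C_0(\C)$ and is closed under stable isomorphism, countable inductive limits and crossed products by $\Z$, \cite{RS}, \cite[Sections 22.3 and 23.1]{Bl}.
\end{enumerate}

Let $\K$ be the compact operators on $l^2(\Z)$, with matrix units $e_{ij}$. For $n \in \Z$ let $B_n \subseteq A \otimes \K$ be the closed linear span of the elements
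$$
a \otimes e_{ij}, \qquad i,j \leq n, \quad a \in C_c\left(\Gamma^{n-i,n-j}\right).
$$
By (\ref{rules}) the $B_n$ form an increasing sequence of $C^*$-algebras. The closure $B$ of their union is the closed span of the elements $a \otimes e_{ij}$ with $i,j \in \Z$ and $a \in C_c(\Gamma(j-i))$. Let $u$ be the unitary multiplier $1 \otimes T$ of $A \otimes \K$, where $T$ is the shift $\delta_i \mapsto \delta_{i+1}$. Conjugation by $u$ takes $a \otimes e_{ij}$ to $a \otimes e_{i+1,j+1}$. It therefore maps $B_n$ onto $B_{n+1}$ and restricts to an automorphism $\alpha$ of $B$.

\begin{lemma}\label{crossed}
$B \rtimes_{\alpha} \Z \simeq A \otimes \K$.
\end{lemma}
\begin{proof}
The inclusion of $B$ and the unitary $u$ define a $*$-homomorphism $\pi : B \rtimes_{\alpha} \Z \to A \otimes \K$. It is surjective because $(a \otimes e_{ij})u^m = a \otimes e_{i,j-m}$. The circle action $a \otimes e_{ij} \mapsto \lambda^{i-j}\beta_{\lambda}(a) \otimes e_{ij}$ multiplies $bu^m$ by $\lambda^m$ for $b \in B$, so $\pi$ intertwines it with the dual action. The average over the dual action of a non-zero positive element of $\ker \pi$ would thus be a non-zero element of $B \cap \ker \pi = \{0\}$. Hence $\pi$ is injective.
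\end{proof}

Define $\iota_n : C_0(\C) \to B_n$ by $\iota_n(g) = g \otimes e_{nn}$.

\begin{lemma}\label{corner}
The image of $\iota_n$ is a corner of $B_n$ which generates $B_n$ as a closed ideal.
\end{lemma}
\begin{proof}
As $\Gamma^{0,0} = \C$, the image is the corner cut out by $1 \otimes e_{nn}$. Let $I$ be the closed ideal it generates. Take $i \leq n$ and a non-negative $g \in C_c(\C)$ such that $\varphi^{n-i}$ is injective on $\supp g$. Define $v \in C_c(\Gamma^{n-i,0})$ by $v(x,n-i,\varphi^{n-i}(x)) = g(x)^{1/2}$. Then $vv^* = g$, by (\ref{square}) applied to $v^*$. The element $w = v \otimes e_{in}$ of $B_n$ has $w^*w$ in the corner, so $g \otimes e_{ii} = ww^* \in I$. By a partition of unity, $C_c(\C) \otimes e_{ii} \subseteq I$. Each of the elements $a \otimes e_{ij}$ spanning $B_n$ equals $(g \otimes e_{ii})(a \otimes e_{ij})$ when $g \in C_c(\C)$ is $1$ on $r(\supp a)$. Hence $I = B_n$.
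\end{proof}

\begin{lemma}\label{sign}
$(\iota_0)_* = \sigma\,(\iota_1)_*$ as maps $K_0(C_0(\C)) \to K_0(B_1)$.
\end{lemma}
\begin{proof}
Let $\psi_0$ be an orientation preserving homeomorphism of $\C$ onto an open disc on which $\varphi$ is injective, and let $\psi_1 = \varphi \circ \psi_0$. For $g \in C_c(\C)$ and $i,j \in \{0,1\}$ define $g_{ij} \in C_c(\Gamma^{1-i,1-j})$ by
$$
g_{ij}\left(\psi_i(z),\, j-i,\, \psi_j(z)\right) = g(z), \qquad z \in \C,
$$
and $g_{ij} = 0$ elsewhere. Then $g_{ij}h_{jk} = (gh)_{ik}$ and $(g_{ij})^* = (\overline g)_{ji}$, and in particular $\|g_{ij}\| = \|g\|_{\infty}$. So $g \otimes e_{ij} \mapsto g_{ij} \otimes e_{ij}$ extends to a $*$-homomorphism $C_0(\C) \otimes M_2 \to B_1$. The two diagonal embeddings of $C_0(\C)$ in $C_0(\C) \otimes M_2$ are homotopic, and hence so are the maps $g \mapsto \iota_0(g_{00})$ and $g \mapsto \iota_1(g_{11})$ into $B_1$.

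Now $g \mapsto g_{ii}$ is composition with the self-map of $\C \cup \{\infty\}$ which is $\psi_i^{-1}$ on $\psi_i(\C)$ and $\infty$ elsewhere. Under this map $0$ has a single preimage, near which the map is a homeomorphism. Its degree is therefore $1$ for $i = 0$ and $\sigma$ for $i=1$, and the lemma follows from (B).
\end{proof}

\begin{thm}\label{Ktheory}
For every local homeomorphism $\varphi$ of $\C$ the algebra $A = C^*_r(\Gamma_{\varphi})$ is separable and nuclear and satisfies the UCT. If $\varphi$ preserves orientation, then $K_0(A) \simeq K_1(A) \simeq \Z$. If it reverses orientation, then $K_0(A) \simeq \Z/2\Z$ and $K_1(A) = 0$.
\end{thm}
\begin{proof}
By Lemma \ref{corner} and (A), each $B_n$ is stably isomorphic to $C_0(\C)$. By (D) and Lemma \ref{crossed} the algebras $B$, $A \otimes \K$ and $A$ are then in the bootstrap class.

By Lemma \ref{corner}, (A) and (B) we also have $K_1(B_n) = 0$, and $\iota_n$ induces an isomorphism $\Z \simeq K_0(B_n)$. So Lemma \ref{sign} shows that the inclusion $B_0 \subseteq B_1$ is an isomorphism on $K_0$. Applying $\alpha^n$ gives the same for $B_n \subseteq B_{n+1}$. By continuity $K_1(B) = 0$, and $\iota_0$ induces an isomorphism $\Z \simeq K_0(B)$. Since $\alpha \circ \iota_0 = \iota_1$, Lemma \ref{sign} says that $\alpha_*$ is multiplication by $\sigma$. By Lemma \ref{crossed} and (C), $K_0(A)$ is the cokernel and $K_1(A)$ the kernel of $1 - \sigma : \Z \to \Z$.
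\end{proof}

\section{Simplicity and pure infiniteness from Montel's theorem}

The Julia set $J(f)$ of an entire function $f$ consists of the points with no neighbourhood on which the iterates $f^n$ form a normal family. In \cite{Th} it is defined as the closure of the repelling periodic points. The two definitions agree, cf. \cite{Be}, but we only need that the iterates are not normal near a repelling periodic point $z$. This is immediate, since $f^{pn}(z) = z$ and $|(f^{pn})'(z)| \to \infty$ when $p$ is the period.

Kajiwara and Watatani, \cite{KW}, proved simplicity and pure infiniteness together for the algebra of a rational map, following Cuntz, \cite{C1}. They use that some iterate maps a given open subset of the Julia set onto the whole Julia set. This fails for $e^z$, which omits $0$, and we use instead the following local form of the classical blowing-up property.
\begin{enumerate}
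\item[($*$)] Every point of $\C$ has an open neighbourhood $V$ on which $\varphi$ is injective, and such that for each non-empty open set $U \subseteq \C$ there is an $n \geq 1$ with $\varphi(V) \subseteq \varphi^n(U)$.
\end{enumerate}
The normalisation in Lemma \ref{compare} is taken from \cite[Lemma 3.4]{KW}, and the set $S$ in its proof is an instance of comparison for groupoids, cf. \cite{Ma}. The cut-down (\ref{cut}) is the standard one from the proof of \cite[Proposition 2.4]{An}; see also \cite[Lemma 3.1]{BCS}.

Call $x$ \emph{eventually periodic} when $\varphi^p(x) = \varphi^q(x)$ for some $p \neq q$. For any other point $x$, the unit is the only element of $\Gamma$ with range and source $x$.

\begin{lemma}\label{montel}
Let $f$ be an entire function without critical points such that $J(f) = \C$ and $\# f^{-1}(f(x)) \geq 2$ for all $x$. Then $\varphi = f$ has only countably many eventually periodic points, and it satisfies $(*)$.
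\end{lemma}
\begin{proof}
If $f^p = f^q$ with $p > q$, then $f^{p-q}$ is the identity on the open set $f^q(\C)$ and hence on $\C$. This is impossible as $f$ is not injective. So each $f^p - f^q$ has countably many zeros, which gives the first assertion.

Given $x$, choose $x' \neq x$ with $f(x') = f(x)$. Take open discs $V \ni x$ and $V' \ni x'$ with disjoint closures, with $V$ so small that $f$ is injective on $V$ and $f(V) \subseteq f(V')$. Suppose that $U$ is non-empty and open and that no $f^{n+1}(U)$, $n \geq 0$, contains $f(V)$. Then there are $a_n \in V$ and $b_n \in V'$ with $f(a_n) = f(b_n) \notin f^{n+1}(U)$. Thus $f^n$ omits $a_n$ and $b_n$ on $U$, and the functions
$$
h_n = \frac{f^n - a_n}{b_n - a_n}
$$
omit $0$ and $1$ there. By Montel's theorem, \cite[Theorem 3.7]{Mi}, they form a normal family on $U$. The numbers $a_n$, $b_n$ and $(b_n-a_n)^{-1}$ are bounded, so the functions $f^n = a_n + (b_n - a_n)h_n$ are also normal on $U$. This contradicts $J(f) = \C$.
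\end{proof}

\begin{lemma}\label{compare}
Assume that $\varphi$ satisfies $(*)$. For every non-empty open set $U \subseteq \C$ and every non-negative $g \in C_c(\C)$ there is a $v \in C_c(\Gamma)$ with $v^*v = g$ and $r(\supp v) \subseteq U$.
\end{lemma}
\begin{proof}
Cover $\supp g$ by sets $V_1, \dots, V_m$ as in $(*)$. Choose disjoint non-empty open subsets $U_1, \dots, U_m$ of $U$, and $n_i \geq 1$ with $\varphi(V_i) \subseteq \varphi^{n_i}(U_i)$. The set
$$
S = \bigcup_{i=1}^m \left\{ (x,n_i-1,y) : \ x \in U_i, \ y \in V_i, \ \varphi^{n_i}(x) = \varphi(y) \right\}
$$
is open in $\Gamma$, with $r(S) \subseteq U$ and $\supp g \subseteq s(S)$. Moreover $r$ is injective on $S$, because $x$ determines $i$, then $\varphi(y)$, and then $y \in V_i$.

Since $s$ is open and $\supp g$ is compact, there is a $w \in C_c(S)$ such that $s(\{w \neq 0\})$ contains $\supp g$. By (\ref{square}), $w^*w$ is a function in $C_c(\C)$ which is strictly positive on $\supp g$. Hence $g/(w^*w)$, taken to be $0$ outside $\supp g$, belongs to $C_c(\C)$, and $v = w\left(g/(w^*w)\right)^{1/2}$ has the required properties.
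\end{proof}

Recall that a simple $C^*$-algebra other than $\C$ is purely infinite if and only if, for all positive elements $a$ and $b$ with $b \neq 0$,
\begin{equation}\label{pi}
\inf_{d} \left\| d^*bd - a \right\| = 0 ,
\end{equation}
where $d$ ranges over the algebra. This is \cite[Definition 4.1]{KR} in the simple case, where it is equivalent to Cuntz's original definition.

\begin{prop}\label{simple}
Assume that $\varphi$ satisfies $(*)$ and has only countably many eventually periodic points. Then $A$ is simple, purely infinite and stable.
\end{prop}
\begin{proof}
We verify (\ref{pi}). Let $a,b \in A$ be positive with $b \neq 0$, and let $\epsilon > 0$. As $P$ is faithful, $P(b)(x) > 0$ at some point $x$ which is not eventually periodic. After scaling $b$ we may assume that $P(b)(x) = 1$. Choose $c \in C_c(\Gamma)$ with $\|b - c\| < \epsilon$, so that $|P(c)(x) - 1| < \epsilon$. The support $L$ of $c - P(c)$ is compact and contains no units. Hence the compact set $(r,s)(L) \subseteq \C \times \C$ does not contain $(x,x)$. Choose an open neighbourhood $U$ of $x$ such that $U \times U$ is disjoint from $(r,s)(L)$ and $|P(c) - 1| < \epsilon$ on $U$. For every $h \in C_c(U)$ with $0 \leq h \leq 1$ we then have $hch = h^2P(c)$, and therefore
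\begin{equation}\label{cut}
\left\| hbh - h^2 \right\| \leq 2\epsilon .
\end{equation}

Choose $g \in C_c(\C)$ with $0 \leq g \leq 1$ and $\|a^{1/2}ga^{1/2} - a\| < \epsilon$. Let $v$ be given by Lemma \ref{compare}, and take $h$ as above with $h = 1$ on $r(\supp v)$. Then $hv = v$ and $\|v\| \leq 1$, so $v^*bv - g = v^*(hbh - h^2)v$ has norm at most $2\epsilon$. With $d = va^{1/2}$ we get
$$
\left\| d^*bd - a \right\| \leq 2\epsilon\|a\| + \epsilon ,
$$
which proves (\ref{pi}). In particular every non-zero closed ideal contains all positive elements. So $A$ is simple, and it is purely infinite because $A \neq \C$.

A unit of $A$ would be the norm limit of an approximate unit from $C_c(\C)$, and so would lie in $C_0(\C)$. Hence $A$ has no unit. By Zhang's dichotomy, \cite[Theorem 1.2]{Z}, a separable, simple, purely infinite $C^*$-algebra without unit is stable.
\end{proof}

\section{The $C^*$-algebra of $\lambda e^z$}

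By the Kirchberg-Phillips theorem, \cite[Theorem 4.2.4]{Ph}, two stable, separable, nuclear, simple, purely infinite $C^*$-algebras satisfying the UCT are isomorphic when their $K_0$-groups and their $K_1$-groups are isomorphic. We can now prove the main result of \cite{Th}.

\begin{thm}\label{main} (Thomsen, \cite[Theorem 5.1]{Th})
Suppose that the transcendental entire function $f$ satisfies the following conditions.
\begin{enumerate}
\item[i)] $f'$ has no zeros.
\item[ii)] $J(f) = \C$.
\item[iii)] $\# f^{-1}(f(x)) \geq 2$ for every $x \in \C$.
\end{enumerate}
Then $C^*_r(\Gamma_f)$ is separable, nuclear, stable, simple and purely infinite, it satisfies the UCT, and
$$
K_0\left(C^*_r(\Gamma_f)\right) \simeq K_1\left(C^*_r(\Gamma_f)\right) \simeq \Z .
$$
These properties determine it up to isomorphism.
\end{thm}
\begin{proof}
By i), $f$ is an orientation preserving local homeomorphism of $\C$. Theorem \ref{Ktheory} therefore gives separability, nuclearity, the UCT and the $K$-groups. Lemma \ref{montel} and Proposition \ref{simple} give simplicity, pure infiniteness and stability. The last assertion is the Kirchberg-Phillips theorem.
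\end{proof}

The theorem applies to $\lambda e^z$ for $\lambda > 1/e$. Conditions i) and iii) are obvious for these functions, and ii) is due to Misiurewicz, \cite{M}, for $\lambda = 1$ and to Devaney, \cite{Dv}, in general.

\section{The $C^*$-algebra of the conjugate function}

\begin{thm}\label{conj} (Thomsen, \cite[Theorem 6.1]{Th})
Let $f$ be as in Theorem \ref{main}, and suppose that $f$ commutes with complex conjugation. Put $\varphi(z) = \overline{f(z)}$. Then $C^*_r(\Gamma_{\varphi}) \simeq \mathcal O_3 \otimes \K$.
\end{thm}
\begin{proof}
With $\kappa$ denoting complex conjugation we have $\varphi^n = \kappa^n \circ f^n$. A point with finite forward orbit under $\varphi$ therefore has finite forward orbit under $f$, and by Lemma \ref{montel} there are only countably many such points.

To verify $(*)$, choose $V$ and $V'$ as in the proof of Lemma \ref{montel}. If no $\varphi^{n+1}(U)$ contains $\varphi(V)$, then as before $\varphi^n$ omits points $a_n \in V$ and $b_n \in V'$ on $U$. So $f^n$ omits $\kappa^n(a_n)$ and $\kappa^n(b_n)$. These are again bounded, with distance bounded away from $0$, and Montel's theorem gives the same contradiction.

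By Proposition \ref{simple}, $C^*_r(\Gamma_{\varphi})$ is simple, purely infinite and stable. As $\varphi$ reverses orientation, Theorem \ref{Ktheory} shows that it is separable and nuclear, satisfies the UCT, and has $K_0 \simeq \Z/2\Z$ and $K_1 = 0$. The algebra $\mathcal O_3 \otimes \K$ has the same properties, \cite{C1}, \cite{C2}, and the Kirchberg-Phillips theorem applies.
\end{proof}

\end{document}
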